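\documentclass[12pt]{report}
\title{Zugzwang, the Last Move, and the Golden Ratio in the Unordered CNF Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\maketitle
\tableofcontents

\chapter{True or False}

Tess and Felix disagree about the formula
\[ (x \vee y) \wedge (\bar x \vee \bar y). \]
They settle the matter by taking turns. On each turn, a player picks a variable which has no value yet, and makes it $0$ or $1$. When the variables run out, \textbf{T}ess wins if the formula is \textbf{t}rue, and \textbf{F}elix wins if it is \textbf{f}alse.

Neither of them wants to begin. If Tess plays $x = 1$, then Felix replies $y = 1$ and wins. If Felix plays $x = 1$, then Tess replies $y = 0$ and wins. The other openings go the same way.

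Now give them a third variable $z$, which appears nowhere in the formula. Suddenly both want to begin, since the first player can assign $z$ and leave the opponent to spoil the pair. In both versions, the winner is whoever moves \emph{last}.

The same game can be played on any formula in conjunctive normal form, and is called the \emph{unordered CNF game}. Rahman and Watson made two conjectures about it in which the last move plays a part. We will disprove the first. We will not settle the second, but we will prove it for a class of strategies containing its proposed extremal example, and improve the best known bound in general.

\section{The rules}
A \emph{literal} is a variable or its negation. A \emph{clause} is a disjunction of literals on distinct variables, and its \emph{size} $|C|$ is the number of literals. A \emph{formula} is a finite list of clauses, read as their conjunction. It is a \emph{3-CNF} if all clauses have size at most 3, and is \emph{$k$-uniform} if all have size exactly $k$.

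A \emph{position} $(\psi,X)$ consists of a formula $\psi$ and a set $X$ of unassigned variables, containing all the variables of $\psi$. After each move we discard the clauses that have become true, and erase the false literal from the rest. The clauses not yet discarded are \emph{live}. So Felix wins exactly when an empty clause appears. We write $\psi[a=1,b=0]$ for the formula left after making the literal $a$ true and the literal $b$ false. A \emph{round} is one move by each player. The first player also moves last exactly when $|X|$ is odd.

\section{Two conjectures}
The first conjecture says that if Felix can win a 3-CNF, this becomes visible almost immediately.

\begin{definition}
A \emph{manriki} is a sequence of clauses $C_0,\ldots,C_j$, with $j \ge 1$, in which $C_0$ and $C_j$ have size 2, the others have size 3, consecutive clauses share exactly one variable, and non-consecutive clauses share none. The signs of the literals are arbitrary.
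\end{definition}

An \emph{obstacle} is any one of the following:
\begin{itemize}
\item A clause of size 0 or 1.
\item Two clauses of size 2 on the same variables. If the total number of variables is even, pairs of the form $(a \vee b)$, $(\bar a \vee \bar b)$ do not count.
\item A manriki.
\end{itemize}

\begin{conjecture}[Rahman and Watson]\label{conj:manriki}
There is a constant $t$ such that Felix, moving first on a 3-CNF, wins if and only if he can force an obstacle to be present on his turn, after at most $t$ rounds.
\end{conjecture}

This is the formulation given by Galliot, Gravier, and Sivignon. It was proposed as the reason why the game should be solvable in polynomial time on 3-CNFs.

\begin{theorem}\label{main1}
Conjecture~\ref{conj:manriki} is false. In fact, for all positive integers $t$ and $s$ there is a 3-uniform formula with an odd number of variables, all occurring in clauses, with the following properties. Felix wins moving first. But Tess can ensure that after each of the first $t$ rounds,
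\begin{description}
\item[(a)] there is no obstacle, and
\item[(b)] any set of fewer than $s$ live clauses, played by itself on the unassigned variables with Felix to move, is a win for Tess.
\end{description}
\end{theorem}

By part (b), the conjecture cannot be repaired by adding finitely many further patterns that guarantee a win for Felix.

The second conjecture is about how many clauses Felix needs. Let $M_k$ be the least number of clauses in a $k$-uniform formula which Felix wins when Tess moves both first and last. Let $\phi = (1+\sqrt5)/2$, and let $F_k$ be the $k$th Fibonacci number. Rahman and Watson proved that
\[ 1.5^k \le M_k \le F_{k+2}. \]

\begin{conjecture}[Rahman and Watson]\label{conj:golden}
$M_k = \Theta(\phi^k)$.
\end{conjecture}

\begin{definition}
A strategy for Felix is \emph{blind} if each of his moves is determined by the list of variables that Tess has picked so far, regardless of the values she gave them.
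\end{definition}

The strategy behind the upper bound $F_{k+2}$ is blind. So the next theorem says that Conjecture~\ref{conj:golden} is correct for blind strategies.

\begin{theorem}\label{main2}
If Tess moves first on $\psi$ and Felix has a blind winning strategy, then $\sum_{C \in \psi} \phi^{-|C|} \ge 1$. In particular, if $\psi$ is $k$-uniform, it has at least $\phi^k$ clauses.
\end{theorem}

For arbitrary strategies we can at least show that $1.5$ is not the correct base.

\begin{theorem}\label{main3}
$M_k \ge 1.51^k$ for every $k$.
\end{theorem}

\subsection{Bibliography}
The unordered CNF game goes back to Schaefer's 1978 paper on the complexity of games. When no variable is negated, it is the Maker-Breaker game, with Felix as Maker. Erd\H{o}s and Selfridge showed in 1973 that Maker, moving second, needs $2^k$ clauses of size $k$. Their idea of giving each clause a weight exponential in its size is the basis of Chapter~\ref{chap:count}.

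Rahman and Watson's \emph{Tractable Unordered 3-CNF Games} proves Conjecture~\ref{conj:manriki}, with $t = 3$, when each clause of size 3 has a variable occurring in no other clause. Galliot, Gravier, and Sivignon proved it, again with $t=3$, when no variable is negated. This extended Kutz's solution of the case in which clauses share at most one variable. From size 4 onwards the game is PSPACE-complete even without negations, by a theorem of Galliot.

Conjecture~\ref{conj:golden} and the bounds on $M_k$ come from Rahman and Watson's \emph{Erd\H{o}s--Selfridge Theorem for Nonmonotone CNFs}, which also shows that the answer is $\Theta(\sqrt2^{\,k})$ when Felix moves last. I know of no later improvement. We borrow two tools from these authors: the fact that a manriki wins (Lemma~\ref{manriki}), and the trick of setting a pair of variables aside (Lemma~\ref{aside}). Both are short, so we include the proofs.

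\chapter{Rings}

\section{Manrikis}
A clause of size 2 gives Felix control over its variables at no cost in time. A manriki lets him pass this control down the line.

\begin{lemma}\label{manriki}
If it is Felix's turn and the formula contains a manriki, then Felix wins.
\end{lemma}
\begin{proof}
Let $C_0,\ldots,C_j$ be the manriki. Write $C_0 = (a \vee b)$, where the variable of $b$ is the one shared with $C_1$. If Felix plays $b = 0$, then Tess must answer $a = 1$ or lose. If he plays $a = 0$, then she must answer $b = 1$. So he can give $b$ either value and keep the turn.

He chooses the value which falsifies the corresponding literal of $C_1$. The variables of $C_0$ occur in none of $C_2,\ldots,C_j$, and the variable of $a$ does not occur in $C_1$. If $j = 1$, then $C_1$ now has size 1, and Felix falsifies it. Otherwise $C_1,\ldots,C_j$ has become a shorter manriki, and we are done by induction.
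\end{proof}

\section{A formula that Tess cannot touch}
The formula in our opening example punishes Tess for moving first, but it is already on the list of obstacles. We want to spread the same behavior around a long cycle.

\begin{definition}
For $L \ge 3$, the \emph{ring} of length $L$ has variables $e_i$ and $y_i$, for $i \in \mathbb{Z}/L\mathbb{Z}$. Its $i$th \emph{link} consists of the two clauses
\[ (e_{i-1} \vee y_i \vee e_i) \quad \text{and} \quad (\bar e_{i-1} \vee \bar y_i \vee \bar e_i). \]
\end{definition}

A link is satisfied when its three variables are not all equal. Two different links share at most one variable.

\begin{lemma}\label{touch}
If a formula contains a ring, and Tess is the first to assign one of the ring's variables, then Felix wins.
\end{lemma}
\begin{proof}
Suppose she assigns $e_i$. Then links $i$ and $i+1$ each retain one clause, now of size 2. Taking one clause from each of the other $L-2$ links joins these into a manriki, and Lemma~\ref{manriki} applies.

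Suppose instead that she assigns $y_i$, say $y_i = 0$ by symmetry. This leaves the clause $(e_{i-1} \vee e_i)$. Felix plays $e_i = 0$, and Tess must answer $e_{i-1} = 1$. Now the formula contains
\[ (y_{i+1} \vee e_{i+1}) \quad \text{and} \quad (\bar e_{i-2} \vee \bar y_{i-1}). \]
The $L-3$ untouched links join these into a manriki. (When $L = 3$, the two clauses already share the variable $e_{i+1} = e_{i-2}$.) It is Felix's turn, so he wins.
\end{proof}

\section{Guarded positions}
Felix cannot profitably touch the ring either. To see this in the setting we need, add $m$ \emph{padding} clauses $(a_j \vee b_j \vee c_j)$, on $3m$ new and distinct variables. Call the resulting formula $R_{L,m}$.

Consider any position obtained from $R_{L,m}$ by assigning some variables, and perhaps throwing out some clauses. Call a link \emph{live} if it has a live clause. When link $i$ is live, call $y_i$ and $e_i$ its \emph{guards}. Different links have different guards.

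\begin{definition}
Such a position is \emph{guarded} if
\begin{description}
\item[(i)] both guards of every live link are unassigned,
\item[(ii)] all three variables of every live padding clause are unassigned, and
\item[(iii)] some link has at most one live clause.
\end{description}
\end{definition}

\begin{lemma}\label{guarded}
Tess wins a guarded position with Felix to move, no matter who moves last. Moreover, a guarded position contains no obstacle.
\end{lemma}
\begin{proof}
Tess makes the position guarded again on each of her turns. Condition (iii) takes care of itself, because clauses never come back to life.

If Felix assigns a guard of a live link, she gives the other guard the opposite value, which satisfies the whole link. If he shortens a live padding clause, she satisfies it. After any other move the position is still guarded, and she only needs a harmless move of her own. There are three cases.
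\begin{itemize}
\item Some link $i$ has exactly one live clause. She assigns $y_i$ so as to satisfy it. This affects no other link.
\item Some link is live, and every live link has two live clauses. By (iii), not all links are live, so there is a live link $i$ such that link $i-1$ is not live. Then $e_{i-1}$ is unassigned, since both clauses of link $i$ are live, and it is not a guard of any live link. She gives it either value.
\item No link is live. She gives the value $1$ to any unassigned variable.
\end{itemize}
In each case the result is guarded. Every live clause of a guarded position has size at least 2. So no clause is live once a guarded position has fewer than two unassigned variables, and Tess wins.

For the last claim, we have just ruled out clauses of size 0 or 1. Two clauses of size 2 on the same variables would belong to the same link, but a link with an assigned variable has at most one live clause. And a manriki would give Felix a win, by Lemma~\ref{manriki}.
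\end{proof}

\section{Waiting}
So the ring is lost by whoever enters it first, and the rest of the game is a matter of counting.

\begin{proof}[Proof (of Theorem~\ref{main1})]
Take $R_{L,m}$, where $L \ge \max(3,s)$ and $m \ge t$ is odd. It has $2L + 3m$ variables, an odd number.

Felix plays in the padding for as long as Tess does. He moves first and $3m$ is odd, so he always has such a move available. Therefore Tess is the first to touch the ring, and Felix wins by Lemma~\ref{touch}.

On the other hand, let Tess play as follows. While Felix stays in the padding, she does too. She satisfies the clause that he has just shortened, if there is one, and otherwise gives some padding variable the value $1$. She can keep this up for $(3m-1)/2 \ge t$ rounds. After each such round, all live clauses have size 3, so there is no obstacle. Also, any set of fewer than $s$ live clauses omits a clause of the ring. It therefore forms a guarded position, which Tess wins by Lemma~\ref{guarded}.

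If during these rounds Felix assigns $y_i$ or $e_i$, she gives the other of the two the opposite value. Link $i$ is now satisfied and the position is guarded. From then on she follows Lemma~\ref{guarded}. No obstacle ever appears, and since she wins with all the live clauses, she wins with any subset of them.
\end{proof}

Galliot, Gravier, and Sivignon showed that on a 3-CNF without negations, with $n$ variables, Felix wins within $O(\log n)$ rounds if he wins at all. Taking $L = 3$ in the proof above shows how badly this fails with negations.

\begin{corollary}
For infinitely many $n$, there is a 3-CNF with $n$ variables which Felix wins, but on which Tess can prevent an empty clause for $(n-7)/2$ rounds.
\end{corollary}

\chapter{Counting Clauses}\label{chap:count}

\section{Weights}
Fix a number $r > 1$. The \emph{weight} of a clause $C$ is $r^{-|C|}$, and $P(\psi)$ is the total weight of the clauses of $\psi$. We keep repeated clauses, so that we can follow each clause separately. Satisfying a clause multiplies its weight by $0$, and erasing a literal multiplies it by $r$.

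We want to show that $P(\psi) \ge 1$ whenever Felix wins with Tess to move. Rather than describing a strategy for Tess, we list many smaller positions which Felix must also win. Each has weight at least $1$ by induction. We then show that no clause gains weight \emph{on average} in passing to these positions.

Given a clause $C$ and a sequence of literals $\ell_1,\ell_2,\ldots$, the \emph{signs} of $C$ are
\[
\sigma_i = \begin{cases} + & \text{if $C$ contains $\ell_i$,} \\ - & \text{if $C$ contains $\bar\ell_i$,} \\ 0 & \text{otherwise.} \end{cases}
\]

\section{Blind strategies}
In this section $r = \phi$, so that $\phi^{-1} + \phi^{-2} = 1$ and $1 + \phi^{-1} = \phi$.

\begin{proof}[Proof (of Theorem~\ref{main2})]
We use induction on $|X|$. If $|X| \le 1$, then $\psi$ is false under every assignment. So it contains an empty clause, or both $(x)$ and $(\bar x)$. Since $2/\phi > 1$, we have $P(\psi) \ge 1$ either way.

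Now let $|X| \ge 2$. For each variable $x$, Felix's reply to an opening move at $x$ makes some literal $g(x)$ false. This literal is on another variable, and does not depend on the value given to $x$. The map sending $x$ to the variable of $g(x)$ has a cycle $x_1,\ldots,x_q$, with $q \ge 2$. Read indices modulo $q$, and let $\ell_{i+1} = g(x_i)$, a literal on $x_{i+1}$.

With Tess to move, Felix has a blind winning strategy on both
\[ A_i = \psi[\ell_i = 1, \ell_{i+1} = 0] \quad \text{and} \quad N_i = \psi[\ell_i = 0, \ell_{i+1} = 0]. \]
So by induction,
\begin{equation}\label{noisy}
(1 - \phi^{-3}) P(A_i) + \phi^{-3} P(N_i) \ge 1.
\end{equation}
A clause $C$ of $\psi$ contributes $m(\sigma_i,\sigma_{i+1})$ times its weight to the left side, where $m$ is given by the first table below. (We have used $(1-\phi^{-3})\phi^2 = 2$.) Now set
\[ h(+) = \phi^{-1}, \qquad h(0) = 0, \qquad h(-) = -\phi^{-2}. \]
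The second table shows $1 + h(\tau) - h(\sigma)$. In both tables, rows are indexed by $\sigma$ and columns by $\tau$.
\[
\begin{array}{c|ccc}
m(\sigma,\tau) & + & 0 & - \\ \hline
+ & \phi^{-1} & \phi^{-2} & 0 \\
0 & \phi & 1 & 0 \\
- & 2 & 2\phi^{-1} & 0
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
 & + & 0 & - \\ \hline
+ & 1 & \phi^{-2} & 0 \\
0 & \phi & 1 & \phi^{-1} \\
- & 2 & 1+\phi^{-2} & 1
\end{array}
\]
Each entry on the left is at most the corresponding entry on the right. Around the cycle the values of $h$ cancel, so
\[ \sum_{i=1}^q m(\sigma_i,\sigma_{i+1}) \le q \]
for every clause. Adding up (\ref{noisy}) over $i$ therefore gives $qP(\psi) \ge q$.
\end{proof}

Notice that it did not matter who moves last. In Rahman and Watson's formula with $F_{k+2}$ clauses, Felix wins by assigning $0$ to one variable from each of a fixed list of pairs, and he looks only at which variables are taken. Together with their example, the theorem gives

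\begin{corollary}
The least number of clauses in a $k$-uniform formula which Felix wins blindly, with Tess moving first and last, lies between $\phi^k$ and $F_{k+2}$. In particular it is $\Theta(\phi^k)$.
\end{corollary}

\section{Setting a pair aside}
If Felix can see the values, then he need not win $N_i$. Tess's last move gives us a weaker substitute.

For literals $a$ and $b$ on distinct variables, let $\psi\langle a = b\rangle$ be obtained from $\psi$ as follows. Discard every clause containing both $a$ and $\bar b$, or both $\bar a$ and $b$. Then erase the two variables from all the other clauses.

\begin{lemma}[Rahman and Watson]\label{aside}
Let $|X|$ be odd, and let $X'$ be $X$ without the variables of $a$ and $b$. If Felix wins $(\psi,X)$ with Tess to move, then he wins $(\psi\langle a=b\rangle, X')$ with Tess to move.
\end{lemma}
\begin{proof}
Suppose that Tess wins the smaller game. In the larger game, she starts in $X'$ and follows her winning strategy there. When Felix assigns one of the other two variables, she immediately assigns the second so that $a = b$. Because $|X'|$ is odd, she makes the last move in $X'$, so she always has an answer and never has to open the pair. At the end, the discarded clauses are true because $a = b$. Every other clause of $\psi$ contains a clause of $\psi\langle a=b\rangle$, and so is true too.
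\end{proof}

\section{Discounts}
Suppose we repeat the proof of Theorem~\ref{main2}, with the formulas of Lemma~\ref{aside} in place of the $N_i$. Then one kind of clause causes trouble. If four consecutive signs are $0,+,-,0$, the three corresponding multipliers are $r$, $0$, and $r$, however we mix the two kinds of position. Their average is at most $1$ only if $r \le 3/2$.

To get around this, we prove a stronger statement, in which Tess may name a literal and receive a discount on every clause containing it. From now on $r = 1.51$. Let $p(\ell)$ be the total weight of the clauses of $\psi$ containing $\ell$, and put
\[ P_\ell(\psi) = P(\psi) - 0.05\,p(\ell). \]
If $\ell$ does not occur in $\psi$, this is just $P(\psi)$.

\begin{theorem}\label{discount}
If $|X|$ is odd and Felix wins $(\psi,X)$ with Tess to move, then $P_\ell(\psi) \ge 1$ for every literal $\ell$.
\end{theorem}
\begin{proof}
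We use induction on $|X|$. If $|X| = 1$, then $\psi$ contains an empty clause, which contributes $1$, or it contains both $(x)$ and $(\bar x)$, which contribute at least $1.95/1.51 > 1$.

Now let $|X| \ge 3$. Choose a literal $\ell_1$ on $X$ with $p(\ell_1)$ as large as possible. It is enough to prove the claim for $\ell_1$.

Given $\ell_i$, Felix has a winning reply to the opening move $\ell_i = 1$. Let $\ell_{i+1}$ be the literal that this reply makes false. This defines an infinite sequence of literals, all chosen in the same position $(\psi,X)$. The sequence will repeat itself, but consecutive literals are on different variables. With Tess to move, Felix wins both
\[ A_i = \psi[\ell_i = 1, \ell_{i+1} = 0] \quad \text{and} \quad B_i = \psi\langle \ell_i = \ell_{i+1}\rangle, \]
the second by Lemma~\ref{aside}. In each of them we name the literal $\bar\ell_{i+2}$. By induction,
\begin{equation}\label{mix}
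0.85\,P_{\bar\ell_{i+2}}(A_i) + 0.15\,P_{\bar\ell_{i+2}}(B_i) \ge 1.
\end{equation}

Fix a clause $C$ of $\psi$, and suppose that it contributes $m_i$ times its weight to the left side of (\ref{mix}). Ignoring the discount, we get the following upper bounds on $m_i$, with rows indexed by $\sigma_i$ and columns by $\sigma_{i+1}$:
\[
\begin{array}{c|ccc}
 & + & 0 & - \\ \hline
+ & 0.15r^2 & 0.15r & 0 \\
0 & r & 1 & 0.15r \\
- & 0.85r^2 & r & 0.15r^2
\end{array}
\]
We need the discount in only one case, when $(\sigma_i,\sigma_{i+1},\sigma_{i+2}) = (0,+,-)$. Here the variable of $\ell_{i+2}$ occurs in $C$ and the variable of $\ell_i$ does not, so these variables differ. The variable of $\ell_{i+2}$ also differs from that of $\ell_{i+1}$. Thus $\bar\ell_{i+2}$ survives in the shortened clause, in both $A_i$ and $B_i$, and $m_i = 0.95r$.

Define
\[
h_i = \begin{cases}
0 & \text{if } \sigma_i = 0, \\
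0.51 & \text{if } \sigma_i = -, \\
-0.66 & \text{if } \sigma_i = + \text{ and } \sigma_{i+1} = -, \\
-0.77 & \text{if } \sigma_i = + \text{ and } \sigma_{i+1} \ne -.
\end{cases}
\]
We claim that for every $i$,
\begin{equation}\label{step}
m_i - 1 \le h_i - \tfrac23 h_{i+1}.
\end{equation}
Since $0.15r = 0.2265$, $0.15r^2 < 0.35$, $0.85r^2 < 1.94$, and $0.95r = 1.4345$, this follows from the next table, which covers every case.
\[
\begin{array}{ccc|r|r}
\sigma_i & \sigma_{i+1} & \sigma_{i+2} & m_i - 1 \text{ is at most} & h_i - \frac23 h_{i+1} \text{ is at least} \\ \hline
0 & 0 & \text{any} & 0 & 0 \\
0 & - & \text{any} & -0.7735 & -0.34 \\
0 & + & - & 0.4345 & 0.44 \\
0 & + & 0 \text{ or } + & 0.51 & 0.513 \\
- & 0 & \text{any} & 0.51 & 0.51 \\
- & - & \text{any} & -0.65 & 0.17 \\
- & + & \text{any} & 0.94 & 0.95 \\
+ & - & \text{any} & -1 & -1 \\
+ & 0 & \text{any} & -0.7735 & -0.77 \\
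+ & + & \text{any} & -0.65 & -0.33
\end{array}
\]

Now average over $i \ge 1$ with the coefficients $\frac13 (\frac23)^{i-1}$, which add up to $1$. The $h_i$ are bounded, so the right side of (\ref{step}) telescopes, and
\[ \sum_{i \ge 1} \tfrac13 \left(\tfrac23\right)^{i-1} m_i \le 1 + \tfrac13 h_1. \]
The right side is at most $1 - 0.22$ if $C$ contains $\ell_1$, is $1 + 0.17$ if $C$ contains $\bar\ell_1$, and is $1$ otherwise. So taking the same average of the inequalities (\ref{mix}), we find
\[ 1 \le P(\psi) - 0.22\,p(\ell_1) + 0.17\,p(\bar\ell_1). \]
Finally, $p(\bar\ell_1) \le p(\ell_1)$ by the choice of $\ell_1$, and therefore
\[ 1 \le P(\psi) - 0.05\,p(\ell_1) = P_{\ell_1}(\psi). \qedhere \]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main3})]
If Tess moves first and last, then $|X|$ is odd. A $k$-uniform formula with $N$ clauses has weight $N/1.51^k$. If Felix wins, this is at least $1$, by Theorem~\ref{discount}.
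\end{proof}

\section{Additional Thoughts}
Our counterexamples to Conjecture~\ref{conj:manriki} depend on Felix having the last move. When Tess has it, she can outwait him and the ring does her no harm. I do not know whether the conjecture holds for an even number of variables. Theorem~\ref{main1} also does not rule out a polynomial-time algorithm for 3-CNFs. It shows that such an algorithm must detect wins which produce no obstacle until nearly the end of the game.

Conjecture~\ref{conj:golden} remains open for general strategies, where we now have
\[ 1.51^k \le M_k \le F_{k+2}. \]
By Theorem~\ref{main2}, a winning strategy on fewer than $\phi^k$ clauses would have to make real use of the values that Tess assigns. My guess is that this cannot help Felix when Tess moves last, but I have no proof.

\appendix
\chapter{Bibliography}
\begin{itemize}
\item Erd\H{o}s, Paul and John Selfridge. ``On a Combinatorial Game.'' \emph{Journal of Combinatorial Theory, Series A} 14 (1973).
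\item Galliot, Florian. ``4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete.'' arXiv:2509.13819.
\item Galliot, Florian, Sylvain Gravier, and Isabelle Sivignon. ``Maker-Breaker is solved in polynomial time on hypergraphs of rank 3.'' arXiv:2209.12819.
\item Kutz, Martin. ``Weak Positional Games on Hypergraphs of Rank Three.'' EuroComb 2005.
\item Rahman, Md Lutfar and Thomas Watson. ``Tractable Unordered 3-CNF Games.'' LATIN 2020.
\item Rahman, Md Lutfar and Thomas Watson. ``Erd\H{o}s--Selfridge Theorem for Nonmonotone CNFs.'' SWAT 2022, arXiv:2201.00968.
\item Schaefer, Thomas. ``On the Complexity of Some Two-Person Perfect-Information Games.'' \emph{Journal of Computer and System Sciences} 16 (1978).
\end{itemize}
\end{document}
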